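\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cI}{\mathcal{I}}
\begin{document}

\title{Length Dependent Delays Forbid Global Temporal Order in Planar Oscillator Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of 144 R\"ossler oscillators indicated that rewiring creates temporal order when delays are length independent and can destroy it when they are length dependent. We prove a form of this contrast for arbitrarily large sparse networks, assuming that each delay has a small independent spread and that no common clock aligns the start of the oscillators. With length independent delays, every positive rewiring fraction gives weakly heterogeneous phase oscillators an ordering that does not decay with size. With length dependent delays, no wiring of an $L\times L$ array with bounded mean degree produces global order, at any time, for any oscillators and any coupling strength. Above the rewiring fraction $1/\sqrt2$ order is confined to finite clusters, and in the random graph even nearest neighbors lose it.
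\end{abstract}
\maketitle

Small world networks interpolate between a lattice and a random graph \cite{ws}, and their shortcuts usually help oscillators to synchronize. In neural tissue and in distributed clocks, however, a long connection is also a slow one. Dzakpasu and \.Zochowski \cite{dz} compared two kinds of delay in a rewired $12\times12$ array of non-identical R\"ossler oscillators. They measured the \emph{expectivity}, which records whether the faster member of a pair leads the slower one. Rewiring raised it from about $0.2$ to about $0.8$ when all delays were equal. When the delays were proportional to link length and not too small, rewiring removed even the local order.

The theory of such networks has since grown in several directions. The stability of synchrony is known for identical phase oscillators with a common delay and a common degree \cite{earl}, and master stability methods now reach heterogeneous networks \cite{barioni}. Distance dependent and distributed delays have been studied by simulation and by continuum or mean field equations \cite{jeong,ko,lee}. After replacing delays by phase lags, spectral methods predict wave patterns and estimate their basins \cite{budzinski,rossi}.

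These works treat particular states or particular oscillator models. The instability of one synchronous state does not exclude other ordered states, which could be chaotic. To our knowledge no bound on temporal order is known that covers the full dynamics of a sparse network with length dependent delays.

In this letter we prove such a bound. It holds at all times for arbitrary oscillators, including the R\"ossler system at any coupling strength, and for every wiring of bounded mean degree. We also prove that, under the same assumptions on the delays and the start, rewiring does create order among phase oscillators when the delays are length independent.

Several known ideas enter the proofs. Shifting the time of each node changes the delays but leaves the dynamics equivalent \cite{luecken}. Such shifts limit the accuracy of clock synchronization \cite{ll}, and the error in estimating clock offsets is governed by an effective resistance \cite{karp,barooah}. Slowly varying shifts exclude order in planar equilibrium systems \cite{mw,pfister}, and this argument, along with a percolation argument, has been applied to inference on grids \cite{abbe}. What we add is a way to apply these ideas to deterministic nonlinear dynamics, and the observation that length dependent delays make every wiring behave as a two-dimensional one.

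We place $N=L^2$ oscillators on the square lattice with periodic boundaries and Euclidean distance $|i-j|$. A directed link $e$ from $j$ to $i$ has length $\ell_e=\max(1,|i-j|)$ and delay $\tau_e$. Loops and parallel links are allowed. Oscillator $i$ starts at a time $t_i$ and obeys
\begin{equation}
\dot{\bm x}_i(t)=\bm F_i\Big(\bm x_i(t),\big(\bm x_j(t-\tau_e)\big)_{e:j\to i}\Big)\quad(t>t_i),\qquad
\bm x_i(t)=\bm\eta_i(t-t_i)\quad(t\le t_i).
\label{model}
\end{equation}
The functions $\bm F_i$ and the continuous histories $\bm\eta_i$ may depend on the wiring. We require only that solutions are unique, global and measurable in the parameters. An example is the system of Ref.~\cite{dz},
\[
\dot x_i=-y_i-z_i,\qquad \dot y_i=x_i+a_iy_i+K\sum_{e:j\to i}[y_j(t-\tau_e)-y_i],\qquad \dot z_i=0.2+(x_i-10)z_i,
\]
with $z_i\ge0$ initially. Its solutions are global because $z_i$ stays nonnegative and $(x_i^2+y_i^2)/2+z_i$ grows at most exponentially for bounded inputs.

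The delays are
\begin{equation}
\tau_e=m_e(1+\delta\xi_e),\qquad
m_e=\begin{cases}\tau&\text{(length independent)},\\ \tau\ell_e&\text{(length dependent)},\end{cases}
\end{equation}
with $0<\delta<1$, which models a spread of conduction speeds. The $\xi_e$ are independent of each other and of the wiring, the $\bm F_i$ and the $\bm\eta_i$. Their common density $p$ is even, absolutely continuous on $\mathbb R$ and zero outside $[-1,1]$, with $J=\int p'^2/p<\infty$. For example, $p(u)=\cos^2(\pi u/2)$ has $J=\pi^2$.

We consider two ways of starting the network. In the \emph{independent start}, $t_i=W\zeta_i$, where the $\zeta_i$ are further independent variables with density $p$. In the \emph{relayed start}, a fixed node $o$ sends a start signal along a shortest path tree, ignoring link directions, and the nominal delays are compensated. Thus $t_i=\sum\pm(\tau_e-m_e)$ along the tree path from $o$ to $i$, with the plus sign for links pointing away from $o$. Nodes not connected to $o$ remain silent. At $\delta=0$ this is a simultaneous start. In all formulas for the relayed start we put $W=\infty$.

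Our small world is obtained by a rewiring that preserves degrees. For each of the four unit vectors $d$, include each node in a set $D_d$ independently with probability $f$. Let $\rho_d$ be a uniform random permutation of $D_d$ that fixes all other nodes, with the four directions independent. Node $v$ receives a link from $\sigma_d(v)=\rho_d(v)+d$, and this link is \emph{marked} if $v\in D_d$. We obtain the lattice at $f=0$ and a random graph with four inputs and four outputs per node at $f=1$.

The two kinds of delay differ in how easily they hide a change of local time. For a vector $h$, consider the shift
\begin{equation}
\tau_e\to\tau_e+s(h_i-h_j)\quad(e:j\to i),\qquad t_i\to t_i+sh_i .
\label{shift}
\end{equation}
Substitution in Eq.~(\ref{model}) shows that, while the delays stay positive, the solution changes by $\bm x_i(t)\to\bm x_i(t-sh_i)$ \cite{luecken}. For the relayed start we require $h_o=0$, and the change of the $t_i$ then follows from that of the delays. Let $\mathcal S$ be the logarithmic derivative along (\ref{shift}) of the joint density of the delays and, for the independent start, the start times. It is a sum of independent centered terms, so its variance is
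\begin{equation}
\cI(h)=J\sum_{e:j\to i}\frac{(h_i-h_j)^2}{\delta^2m_e^2}+\frac{J}{W^2}\sum_ih_i^2 .
\label{cost}
\end{equation}
The first sum is the power dissipated in a network with resistances proportional to $m_e^2$. A shortcut is as good a conductor as a lattice link in the length independent case, and a very poor one in the length dependent case.

To measure order, let the events of an oscillator be its crossings of a Poincar\'e section. Fix $T>0$, say several natural periods, and call an interval between consecutive events \emph{regular} if its length is at most $T$. On each regular interval let the phase $\vartheta_i$ rise linearly from $0$ to $2\pi$. If $a_i$ is the parameter that sets the intrinsic frequency, the expectivity is
\begin{equation}
E(t)=\frac1{N(N-1)}\sum_{i\ne j}w_{ij}(t),\qquad
w_{ij}(t)=\sgn(a_i-a_j)\,\sgn\sin[\vartheta_i(t)-\vartheta_j(t)],
\end{equation}
with $w_{ij}(t)=0$ unless $t$ lies in a regular interval of both oscillators. Reference~\cite{dz} infers the sign of the lag from the entropies of inter-event intervals, whereas we use that sign directly. We write $\av{\cdot}$ for the average over all random quantities not held fixed.

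\begin{lemma}\label{lem:shift}
Fix the wiring, the oscillators and their histories, and let $t$ be arbitrary.

(a) Suppose that $h_i=1$ and $h_j=0$, and also $h_o=0$ for the relayed start. If a bounded random variable $\Phi$ is unchanged by (\ref{shift}), then
\begin{equation}
|\av{w_{ij}(t)\Phi}|\le\tfrac T2\sqrt{\cI(h)\av{\Phi^2}} .
\label{pair}
\end{equation}

(b) For each $i$ let $h^{(i)}$ be a vector with $h^{(i)}_i=1$ and support $B_i$, such that $j\in B_i$ exactly when $i\in B_j$. Put $\beta_i=|B_i|/N$ and $\beta=\beta_o+N^{-1}\sum_i\beta_i$. Then
\begin{equation}
\av{E(t)^2}^{1/2}\le\frac{T}{2N}\sum_i\sqrt{\cI(h^{(i)})}+\sqrt{5\beta}.
\label{global}
\end{equation}
\end{lemma}

\begin{proof}
(a) The trajectory of $j$ is unchanged by the shift. If $t$ is not in a regular interval of $j$, put $G=0$. Otherwise let $\psi=\vartheta_j(t)$. For $u$ in a regular interval of $i$, let $G(u)$ be the integral of $\sgn\sin(\vartheta_i-\psi)$ from the beginning of that interval to $u$, and let $G(u)=0$ elsewhere. The integrand equals $+1$ on half of each interval and $-1$ on the other half. Hence $G$ returns to zero at the end of the interval, is Lipschitz, and satisfies $|G|\le T/2$.

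The shift replaces $G(t)$ by $G(t-s)$. Along each line (\ref{shift}) we therefore have $w_{ij}(t)=-\sgn(a_i-a_j)\,\partial_sG(t-s)$ for almost every $s$. On such a line the joint density is absolutely continuous and vanishes at the ends of its support. Integration by parts gives $|\av{w_{ij}\Phi}|=|\av{G(t)\Phi\mathcal S}|$, and the Cauchy--Schwarz inequality gives (\ref{pair}).

(b) Let $\lambda_i=\min\{1,\frac T2\sqrt{\cI(h^{(i)})}\}$ and $X=\av{E^2}^{1/2}$. Let $E_i$ be $E$ with all pairs that meet $B_i$ omitted. Then $|E-E_i|\le2\beta_i$, and $E_i$ is unchanged by the shift $h^{(i)}$. If $o,j\notin B_i$, part (a) and $|w_{ij}|\le1$ give
\[
|\av{w_{ij}E}|\le\lambda_i\av{E_i^2}^{1/2}+2\beta_i\le\lambda_iX+4\beta_i .
\]
The remaining pairs form a fraction at most $\beta$ of all pairs. Averaging over pairs gives $X^2\le\bar\lambda X+5\beta$, where $\bar\lambda$ is the mean of the $\lambda_i$. Hence $X\le\bar\lambda+\sqrt{5\beta}$.
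\end{proof}

The same symmetry constrains other measures. The shift changes the joint density by at most $|s|\av{|\mathcal S|}\le|s|\sqrt{\cI(h)}$ in $L^1$. So when $\cI(h)$ is small, any statistic of the pair in (a), including the entropy difference of Ref.~\cite{dz}, has nearly the same distribution as it has after the record of $i$ is displaced by a fixed time $s$.

We begin with length independent delays on the small world, and consider the phase oscillators
\begin{equation}
\dot\theta_i=\omega+\varepsilon a_i+\frac K4\sum_{e:j\to i}H\big(\theta_j(t-\tau_e)-\theta_i(t)\big).
\label{phase}
\end{equation}
The $a_i$ are independent standard normal variables, and events occur at $\theta_i\in2\pi\mathbb Z$. Suppose that some $\Omega_0>2\pi/T$ satisfies $\Omega_0=\omega+KH(-\Omega_0\tau)$ and $\kappa=KH'(-\Omega_0\tau)>0$. This is the stability condition for identical oscillators \cite{earl}. We treat two cases.
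\begin{itemize}
\item[(i)] $H(u)=u$, the linear model of clock networks \cite{lindsey}, with either start and arbitrary histories. Here $\delta\le\varepsilon\le\varepsilon_0$, for a constant $\varepsilon_0>0$ independent of $N$.
\item[(ii)] $H$ is smooth and $2\pi$-periodic, for example $H=\sin$, with the relayed start and histories $\eta_i(u)=\Omega_0u$. Here $\delta\le\varepsilon\le(\ln N)^{-18}$.
\end{itemize}

\begin{theorem}\label{thm:order}
Let the delays be length independent and let $0<f\le1$. There are $\varepsilon_0,c_0>0$ such that in both cases, for all large $L$ and all $i\ne j$,
\[
\liminf_{t\to\infty}\av{w_{ij}(t)}\ge c_0,\qquad\text{and hence}\qquad\liminf_{t\to\infty}\av{E(t)}\ge c_0 .
\]
If $f=1$, and $\varepsilon\to0$ and $\delta/\varepsilon\to0$ as $L\to\infty$, then the upper and lower long time limits of $\av{w_{ij}}$ and of $\av E$ all tend to $2/3$.
\end{theorem}

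The proof needs two estimates on the network. Until it is complete, $c$ and $C$ denote positive constants that may depend on $f$ and on the fixed parameters of Eq.~(\ref{phase}), but not on $N$, $\varepsilon$ or $\delta$. Let $(Py)_v=\frac14\sum_dy_{\sigma_d(v)}$. This matrix is doubly stochastic. On a connected network let $Z$ be the inverse of $I-P$ on vectors of zero mean, with $Z=0$ on constant vectors.

\begin{lemma}\label{lem:net}
Let $0<f\le1$.

(a) With probability $1-o(1)$ the network is strongly connected, has diameter at most $C\ln^3N$, and satisfies $\|Z\|_2\le C\ln^4N$ and $\|Z\|_\infty\le C\ln^5N$.

(b) For every $i$ and every $n\le n_0=\lceil\ln^{16}N\rceil$, we have $\av{\|P^n(i,\cdot)\|_2^2}\le Ce^{-cn^{1/8}}+CN^{-1/2}$.
\end{lemma}

\begin{proof}
Except with probability $Ce^{-cN}$, each $D_d$ has between $fN/2$ and $4fN/3$ elements.

(a) We cut the network into connected pieces and then expose further random links, following the method of Ref.~\cite{krs}. Number the directions $1,\dots,4$ and put $b=\lceil\ln^2N\rceil$.

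Suppose that a node $u$ lies on a cycle of $\sigma_d$ shorter than $b$. Since $b<L$, this cycle contains a marked link. The last marked link followed before the return to $u$ leads to one of the $b$ nodes $u-md$, $0\le m<b$. Exposing the orbit step by step shows that this has probability at most $Cb^2/N$. The permutations $\sigma_1$ and $\sigma_2$ are independent. Hence, with probability $1-O(b^4/N)$, no node lies on a short cycle of both.

Every component of the graph formed by $\sigma_1$ and $\sigma_2$ then has at least $b$ nodes, and its degrees are at most four. Root a spanning tree of the component at a leaf. Repeatedly remove a deepest subtree with at least $b$ nodes, and attach the remainder to the last subtree removed. This partitions the nodes into connected pieces with sizes between $b$ and $4b$.

Now expose $\sigma_3$, whose direction we call $d$. Fix a union $U'$ of pieces with $|U'|\le N/2$. Except with probability $Ce^{-c|U'|}$, at least $f|U'|/2$ of its nodes lie in $D_d$, and at least $fN/3$ nodes of $D_d+d$, hence a quarter of them, lie outside $U'$. Hoeffding's bound for sampling without replacement \cite{hoeffding} then shows that at least $c_1|U'|$ nodes $v\in U'$ have $\sigma_3(v)\notin U'$, where $c_1=f/16$, again except with probability $Ce^{-c|U'|}$. There are at most $N^m$ unions of $m$ pieces, and $\sum_{m\ge1}N^me^{-cmb}\to0$. So with probability $1-o(1)$ this property holds for all such unions.

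Take any set $U$ with $|U|\le N/2$, and let $Q$ be the number of links with exactly one end in $U$. Let $U'$ be the union of the pieces contained in $U$. Each piece split by $U$ contains one of these links, so $|U\setminus U'|\le4bQ$. Since $\sigma_3$ is a permutation,
\[
Q\ge c_1|U'|-|U\setminus U'|\ge c_1|U|-8bQ,\qquad\text{so}\qquad Q\ge c_1|U|/(9b).
\]
Equally many links enter and leave $U$. This gives strong connectivity and, by the growth of balls, the bound on the diameter.

Cheeger's inequality states that the spectral gap of a reversible chain is at least half its squared conductance \cite{sj}. Applied to $(P+P^{\mathsf T})/2$, it gives $y\cdot(I-P)y\ge\gamma\|y\|_2^2$ for $y$ of zero mean, with $\gamma=c/b^2$. Thus $\|Z\|_2\le1/\gamma$. If $\Pi$ projects onto constants, it also gives $\|e^{t(P-I)}-\Pi\|_\infty\le\min(2,\sqrt Ne^{-\gamma t})$. Integrating over $t\ge0$ bounds $\|Z\|_\infty$.

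(b) The quantity to be bounded is the probability that two independent walks from $i$, with transition matrix $P$, coincide at step $n$. We expose the network along the walks, as in Ref.~\cite{bcs}. Call a step along a marked link a \emph{jump}, and a node with four marked inputs a \emph{junction}. Condition on the sets $D_d$. By the bounded differences inequality, except with probability $Ce^{-cN}$, junctions make up a fraction at least $f^4/2$ of each set $D_d+d$.

Each new jump lands uniformly on the unused part of some $D_d+d$. With probability at least $1-Cn^4/N$, no new landing point is within $2n$ lattice steps of $i$ or of an earlier landing point. On this event the walks move in disjoint patches of the lattice, which the jumps join into a tree. The first walk then never repeats a jump, and the walks can coincide at step $n$ only if they have made the same jumps.

Put $m=\lfloor\sqrt n\rfloor$, and let $q(v)$ be the probability, given the marks, that a walk from $v$ makes no jump in $m$ steps. A simple random walk departs from more than $m^{1/4}$ distinct nodes in $m$ steps, except with probability $Ce^{-c\sqrt m}$. Hence $\av{q(v)}\le Ce^{-cm^{1/4}}$. Each new landing point has conditional probability at most $C/N$ of being any given node. So the probability that the first walk stays in the tree but makes fewer than $m$ jumps is at most $q(i)+CmN^{-1}\sum_vq(v)$, whose mean is at most $Ce^{-cn^{1/8}}$.

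Each new landing is at a junction with conditional probability at least $f^4/4$. Except with probability $Ce^{-cm}$, at least $cm$ of the first $m-1$ landings are therefore at junctions. At each of these the second walk must choose the same link as the first, out of four. This has probability at most $4^{-cm}$. Adding these probabilities proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We work on the event of Lemma~\ref{lem:net}(a). We construct a locked state, show that the solution approaches it, and then evaluate its lags.

Put $\theta_i=(\Omega_0+\nu)t+\phi_i$, with $\phi$ of zero mean. The argument of $H$ on a link $e:j\to i$ is $-\Omega_0\tau+v_e$, where $v_e=\phi_j-\phi_i-\nu\tau-(\Omega_0+\nu)\delta\tau\xi_e$. Let $R(v)=K[H(v-\Omega_0\tau)-H(-\Omega_0\tau)]-\kappa v$, and let $\bar\xi_i$ be the mean of $\xi_e$ over the inputs of $i$. Equation~(\ref{phase}) becomes
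\begin{equation}
(1+\kappa\tau)\nu+\kappa(I-P)\phi=\varepsilon a-\kappa\Omega_0\delta\tau\bar\xi+\chi,\qquad
\chi_i=-\kappa\nu\delta\tau\bar\xi_i+\tfrac14\sum_{e\to i}R(v_e).
\label{locked}
\end{equation}
Equivalently, $(1+\kappa\tau)\nu$ is the mean of the right side and $\kappa\phi$ is its image under $Z$.

In case (i), $R=0$. Taking means determines $\nu$ and shows that $|\nu|\le\varepsilon N^{-1/3}$ with probability $1-o(1)$. Thus $\|Z\chi\|_\infty=o(\varepsilon)$.

In case (ii), $\max|a_i|\le\ln N$ with probability $1-o(1)$. On the ball $\|(\nu,\phi)\|_\infty\le\varrho=C\varepsilon\ln^6N$, the term $\chi$ has size $O(\varrho^2)$ and Lipschitz constant $O(\varrho)$. Since $\varrho\ln^5N\to0$, the fixed point equations for $(\nu,\phi)$ define a contraction of this ball. At its fixed point $\|Z\chi\|_\infty\le C\varepsilon^2\ln^{17}N=o(\varepsilon)$.

In both cases, therefore,
\begin{equation}
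\frac\kappa\varepsilon(\phi_i-\phi_j)=g\cdot a-\kappa\Omega_0\tau\frac\delta\varepsilon\,g\cdot\bar\xi+o(1),\qquad g=Z(i,\cdot)-Z(j,\cdot).
\label{lag}
\end{equation}

For $t>t_*=\max t_i$, the deviations $y_i=\theta_i-(\Omega_0+\nu)t-\phi_i$ satisfy
\[
\dot y_i=\tfrac14\sum_{e:j\to i}c_e(t)\,[y_j(t-\tau_e)-y_i(t)],
\]
where $c_e$ is an average of $KH'$. In case (i), $c_e=\kappa$. In case (ii), $\kappa/2\le c_e\le2\kappa$ as long as $y$ is small. There $|t_i|\le C\delta\ln^3N=o(1)$ and $\dot\theta_i$ is bounded, so $y=o(1)$ on $[t_*-2\tau,t_*]$.

The usual consensus argument now applies. If $y$ takes values in $[y_-,y_+]$ on a time window of length $2\tau$, it does so at all later times, because the $c_e$ are positive. In particular it stays small in case (ii). Both $z=y_+-y$ and $z=y-y_-$ are nonnegative and obey $\dot z_i\ge-2\kappa z_i+\frac\kappa8z_j(t-\tau_e)$ for every link $e:j\to i$. One of them is at least $(y_+-y_-)/2$ at some node at the end of the window. By strong connectivity, after a fixed time it exceeds a fixed fraction of $y_+-y_-$ at every node throughout a window. The time and the fraction may depend on $N$. The range of $y$ thus shrinks geometrically, and all $y_i$ tend to one constant. Since $\Omega_0+\nu>2\pi/T$, it follows that $w_{ij}(t)\to\sgn(a_i-a_j)\sgn\sin(\phi_i-\phi_j)$ whenever this sine is nonzero.

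It remains to control $g$. Let $u$ be the vector with $u_i=1$, $u_j=-1$ and all other entries zero. Then
\begin{equation}
g=\sum_{n<n_0}u^{\mathsf T}P^n+u^{\mathsf T}P^{n_0}Z .
\label{series}
\end{equation}
By Lemma~\ref{lem:net}, $\av{\|g\|_2}\le C$ uniformly in $N$, $i$ and $j$. Moreover, $y=Zu$ satisfies $u=y-Py$, so
\[
g_i-g_j=u\cdot y=\tfrac12\|u\|_2^2+\tfrac12\big(\|y\|_2^2-\|Py\|_2^2\big)\ge1 .
\]
Write the right side of (\ref{lag}) as $AX+Y+o(1)$, with $X=a_i-a_j$ and $A=(g_i-g_j)/2\in[\frac12,\|g\|_2]$. The Gaussian variable $X$ is independent of $(A,Y)$, and the mean of $Y^2$ given the network is at most $C\|g\|_2^2$. Hence $|Y|\le C_1$ with probability at least $1/2$, for some constant $C_1$. By the symmetry of $X$,
\[
\av{\sgn X\,\sgn(AX+Y)}=\Pr(A|X|>|Y|)\ge\tfrac12\Pr(|X|>2C_1)=:2c_0 .
\]
The $o(1)$ term changes the sign with probability $o(1)$, because $AX$ has a bounded density. By Markov's inequality, $|\phi_i-\phi_j|\ge\pi$ has probability at most $C\varepsilon+o(1)$. Choosing $\varepsilon_0$ small proves the lower bound.

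If $f=1$, then for each fixed $n_1$ the inputs of $i$ and $j$ to depth $n_1$ form two disjoint 4-ary trees with probability $1-o(1)$. By Lemma~\ref{lem:net}, the rest of (\ref{series}) has small mean norm when $n_1$ and $N$ are large. So $A\to1$ and $\|g\|_2^2\to2\sum_{n\ge0}4^{-n}=8/3$ in probability. The correlation coefficient of the Gaussian variables $X$ and $g\cdot a$ then tends to $2/\sqrt{16/3}=\sqrt3/2$. The mean product of their signs tends to $\frac2\pi\arcsin\frac{\sqrt3}2=\frac23$.
\end{proof}

For length dependent delays the outcome is the opposite, and it depends on neither the oscillators nor the rewiring rule.

\begin{theorem}\label{thm:any}
Let the delays be length dependent, and let the wiring be any directed graph with at most $kN$ links. For all oscillators (\ref{model}), either start, every time $t$ and every $r\ge2$,
\begin{equation}
\av{E(t)^2}^{1/2}\le C\left[\frac T{\delta\tau}\sqrt{\frac{Jk}{\ln r}}+\frac{T\sqrt J\,r}W+\frac rL\right],
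\label{anybound}
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
For each $i$ put $r_v=\max(1,|v-i|)$ and $h^{(i)}_v=\max\{0,\ln(r/r_v)\}/\ln r$. The supports are disks, so they have the symmetry required in Lemma~\ref{lem:shift}(b), and $\sum_v(h^{(i)}_v)^2\le|B_i|\le Cr^2$. Consider a link $e$ with ends $u$ and $v$, where $r_u\le r_v$. It contributes to (\ref{cost}) only if $r_u<r$, and then
\[
|h^{(i)}_u-h^{(i)}_v|\le\frac{\ln(r_v/r_u)}{\ln r}\le\frac{r_v-r_u}{r_u\ln r}\le\frac{\ell_e}{r_u\ln r}.
\]
The factor $\ell_e$ cancels the length in $m_e=\tau\ell_e$. The link therefore contributes at most $J/(\delta\tau r_u\ln r)^2$, however long it is. For either end of a given link, the sum of $r_u^{-2}$ over the centers $i$ with $r_u<r$ is at most $C\ln r$. Summing over the links gives
\[
\frac1N\sum_i\cI(h^{(i)})\le\frac{CJk}{\delta^2\tau^2\ln r}+\frac{CJr^2}{W^2}.
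\]
Now apply (\ref{global}) and the Cauchy--Schwarz inequality, with $\beta\le Cr^2/L^2$.
\end{proof}

For fixed $\delta$, $\tau$, $k$ and $T$, the choice $r=\sqrt{\min(L,W)}$ shows that $E\to0$ in mean square for the relayed start, and for the independent start whenever $W\to\infty$. For the relayed start, or for $W\ge L$, the rate is $O(1/\sqrt{\ln L})$. The bound is uniform in $t$, so it also holds for time averages. It holds for wirings and couplings designed to produce order, provided that they are chosen without knowledge of the $\xi_e$ and the start times.

At $f=0$ the two kinds of delay coincide, so the lattice has no global order. For model (i) at fixed $\varepsilon$ and $\delta$, every $f>0$ creates order when the delays are length independent, and no $f$ does when they are length dependent.

We next ask how the ordering of a pair depends on its separation. On a strongly rewired network the bound improves and becomes local.

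\begin{theorem}\label{thm:local}
Let the delays be length dependent on the small world with $1/\sqrt2<f\le1$, and put
\[
\Lambda=T\sqrt J\left(\frac1{\delta\tau L}+\frac1W\right)+\frac1L .
\]
For all oscillators (\ref{model}), either start, every time $t$ and all $i\ne j$,
\begin{equation}
\av{|E(t)|}\le C\Lambda,\qquad
|\av{w_{ij}(t)}|\le\min\{1-f^8,\,Ce^{-c|i-j|}\}+C\Lambda,
\label{localbound}
\end{equation}
where $c,C>0$ depend only on $f$.
\end{theorem}

\begin{proof}
Call a lattice bond open if at least one of its two directed links is unmarked. Bonds are open independently with probability $1-f^2<1/2$. Kesten \cite{kesten} proved that below $1/2$ the probability that a cluster of the square lattice reaches distance $n$ decays exponentially in $n$. On the torus this probability is unchanged as long as the corresponding box does not wrap around. Hence the open cluster $B_i$ of $i$ has mean size at most $C$, and $\Pr(j\in B_i)\le Ce^{-c|i-j|}$. Also $\Pr(j\in B_i)\le1-f^8$, because $i$ is isolated with probability $f^8$.

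Let $h^{(i)}$ be the indicator of $B_i$. Every link with exactly one end in $B_i$ is marked, and there are at most $8|B_i|$ marked links with an end in $B_i$. Condition on the sets $D_d$. We may assume that all $|D_d|\ge fN/2$, since the contrary event has probability at most $C/L$. Given one end of a marked link, the other end is uniform on a set of $|D_d|$ nodes. The sum of $1/\max(1,|u-v|)$ over any $m$ nodes $v$ is at most $C\sqrt m$, so the conditional mean of $1/\ell_e$ is at most $C/L$. By (\ref{cost}),
\[
\sqrt{\cI(h^{(i)})}\le\sqrt J\Big(\sum_e\frac1{\delta\tau\ell_e}+\frac{|B_i|}W\Big),
\]
where the sum is over these marked links. The mean of $T\sqrt{\cI(h^{(i)})}$ is therefore at most $C\Lambda$. Since $\av\beta\le C/N$, averaging (\ref{global}) over the wiring proves the first bound.

If $j\notin B_i$, at least one of the clusters $B_i$ and $B_j$ does not contain $o$. We shift that cluster and apply (\ref{pair}) with $\Phi=1$, using $w_{ij}=w_{ji}$. If $j\in B_i$, we use $|w_{ij}|\le1$. Averaging proves the second bound.
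\end{proof}

This proof uses the spread of the delays only on marked links. It allows $\delta\to0$, since it needs only that $\delta\tau L$, the uncertainty of a long delay, be large compared with $T$.

The two kinds of delay can now be compared in one nonlinear system. Take the Kuramoto model in case (ii), with $\varepsilon=(\ln N)^{-18}$, $\delta=\varepsilon^2$ and $f>1/\sqrt2$. With length independent delays the long time expectivity is at least $c_0$. With length dependent delays it is $O(L^{-1}\ln^{36}L)$. At $f=1$ the mean ordering of any pair, including nearest neighbors, tends to $2/3$ in the first case and to zero in the second.

Our results do not cover the exact protocol of Ref.~\cite{dz}, which has $\delta=0$ and no scatter of start times. Neither assumption can simply be dropped from Theorem~\ref{thm:any}. If $\delta=0$, a pacemaker $\theta_o=\omega t$ with $a_o=0$ can drive every other node by $\dot\theta_i=\omega+\varepsilon a_i+K\sin[\theta_o(t-m_e)-\theta_i+\omega m_e]$. For distinct $a_i$ with $\varepsilon|a_i|<K$, the locked lags $\arcsin(\varepsilon a_i/K)$ give $E=1$. If the start is simultaneous, uncoupled rotators of equal frequency keep whatever order they are given. However, if for almost all delays the long time average of $E$ exists and does not depend on the start times, we may let $W\to\infty$. The bounds on $E$ then hold for that average under a simultaneous start as well. Finally, the two directions of a connection must have independent delays, and Theorem~\ref{thm:order} is proved for phase oscillators, not for the chaotic R\"ossler system.

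In summary, we have proved that the two kinds of delay lead to different large size behavior. With length independent delays, any positive density of shortcuts orders weakly heterogeneous phase oscillators by frequency at all distances. With length dependent delays, the timing of a link is uncertain in proportion to the distance it spans, so it gives no advantage over the lattice. No choice of oscillators, coupling strength or sparse wiring then produces global order, and strong rewiring confines order to the finite clusters that remain of the lattice.

\end{document}
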